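\documentclass[aps,preprint,a4paper]{revtex4-1}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\begin{document}

\title{Exact phase diagram of the rainbow Schwarzschild black hole in a cavity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the equilibrium phases of the rainbow Schwarzschild black hole in an isothermal cavity in $D\ge4$ dimensions. For any monotonic dispersion relation, we derive a formula for the largest cavity in which a given black hole is globally stable. It yields the complete phase diagram for the rainbow functions $g/f=[1-(\ell\omega)^n]^a$ with arbitrary $n,a>0$. In the four-dimensional Amelino-Camelia model, the tiny black hole, which had been found to be metastable, is a true equilibrium phase exactly when the cavity is smaller than a critical endpoint radius. This radius is $2.106\,\ell$ for $n=2$. In five dimensions the model has a tricritical point for $n\le6$, and in six or more it has a triple point exactly when $n$ exceeds a threshold. Finally, we prove that every globally stable four-dimensional black hole with a subluminal dispersion relation obeys $4\pi rT_{\rm H}\le 3/2+\sqrt2$, where $r$ is the cavity radius, and that the constant is optimal.
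\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Modified dispersion relations (MDR) are widely used to model Planck-scale effects on the propagation of particles \cite{AC96,AC08,MS03}. Magueijo and Smolin carried them over to curved spacetime by allowing the metric to depend on the energy of the probe \cite{MS04}. In this framework, called gravity's rainbow, the temperature of a black hole is deformed at small mass \cite{Ling,Ali,Mu}. One may then ask how the deformation affects the Hawking-Page transition \cite{HP}, which York formulated for a black hole in a cavity \cite{York}.

Gim and Kim addressed this question for the quadratic Amelino-Camelia MDR in four dimensions \cite{GK}. They fixed the probe energy by combining the MDR with the uncertainty relation, and found a tiny black hole of positive heat capacity in addition to York's small and large ones. From the free energy at one cavity radius, they concluded that the tiny black hole eventually tunnels into the large one.

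Kim, Kim and Park reached the same conclusion with a negative cosmological constant \cite{KKP}. Mu, Wang and Yang obtained the temperature for general rainbow functions \cite{Mu}. Mandal, Bhattacharyya and Gangopadhyay treated the quadratic MDR in higher dimensions. With the ordinary uncertainty relation, they reported no tiny black hole and a single Hawking-Page transition for $D\ge5$ \cite{Mandal}. Feng and Yang located a critical point numerically for another MDR, using a prescription for the probe energy that leaves a remnant \cite{FY}. Critical points and meeting points of first-order lines are also known for charged black holes in a cavity \cite{WWY}. The rainbow phase structures in these works were read from plots for particular functions and parameters. To our knowledge, it has not been determined when a rainbow black hole is the global minimum of the free energy.

In this work, we solve this problem within the thermodynamic model of Ref.~\cite{GK}, and obtain three results.
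(i) For any monotonic MDR and any $D\ge4$, global stability is equivalent to one explicit inequality, Eq.~\eqref{criterion}.
(ii) For a family of rainbow functions containing the Amelino-Camelia and Magueijo-Smolin models, we find the phase diagram for all exponents, dimensions, temperatures and cavity radii (Table~\ref{tab}). The conclusions of Refs.~\cite{GK,Mandal} hold in large cavities, but new equilibrium phases appear below sharp thresholds.
(iii) In four dimensions, all subluminal MDRs obey the optimal bound \eqref{bound}, which excludes hot black holes from equilibrium in a large cavity.

In section~\ref{sec:temp}, the temperature is expressed through the MDR. In section~\ref{sec:thrm}, we compute the thermodynamic quantities and classify local stability. In section~\ref{sec:phase}, we derive the criterion for global stability and the phase diagrams. The bound is proved in section~\ref{sec:bound}, and section~\ref{sec:discussion} contains a discussion.

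\section{Black hole temperature}
\label{sec:temp}

Let $D=k+3$ with $k\ge1$. A massless probe obeys $\omega f(\omega)=p\,g(\omega)$ and sees the metric \cite{MS04,Mandal}
\begin{equation}
ds^2=-\frac{1}{f^2}\Big(1-\frac{r_+^k}{r^k}\Big)dt^2+\frac{1}{g^2}\Big(1-\frac{r_+^k}{r^k}\Big)^{-1}dr^2+\frac{r^2}{g^2}\,d\Omega_{k+1}^2 .
\end{equation}
We write the mass as
\begin{equation}
M=\frac c2\,u,\qquad u=r_+^k,\qquad c=\frac{(k+1)\Omega_{k+1}}{8\pi G},
\end{equation}
where $\Omega_{k+1}$ is the area of the unit sphere. Following Refs.~\cite{Adler,GK}, we set $p=1/r_+$ and determine $\omega$ from the MDR. Then $g/f=r_+\omega$, and the surface gravity gives
\begin{equation}\label{TH}
T_{\rm H}=\frac{k}{4\pi r_+}\frac gf=\frac{k\,\omega}{4\pi}.
\end{equation}
The four-dimensional form of this relation is known \cite{Ling,GK,Mu}.

We call the MDR monotonic if $p(\omega)=\omega f/g$ is smooth, has a positive derivative, and maps an interval $(0,\omega_0)$ onto $(0,\infty)$, where $\omega_0\le\infty$. This is assumed throughout. Thus $\omega(u)$ decreases from $\omega_0$ to zero as $u$ runs from zero to infinity. When $\omega_0$ is finite, the temperature at zero mass is $T_1=k\omega_0/4\pi$.

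Our explicit results concern the family
\begin{equation}\label{family}
\frac gf=\big[1-(\ell\omega)^n\big]^a,\qquad n>0,\quad a>0 .
\end{equation}
The Amelino-Camelia MDR \cite{AC96,AC08}, with $f=1$ and $g^2=1-\eta(\omega/\omega_p)^n$, has $a=1/2$ and $\ell=\eta^{1/n}/\omega_p$. The model of Ref.~\cite{GK} is its case $k=1$, $n=2$, where $\ell^2=\eta G$. The Magueijo-Smolin functions \cite{MS03} used in Ref.~\cite{FY} have $a=n=1$.

We set $\ell=1$ in calculations with this family, so that $\omega_0=1$ and $r_+=(1-\omega^n)^a/\omega$. There is no need to solve for $\omega$. Instead we label the black holes by
\begin{equation}\label{w}
w=\frac{an\,\omega^n}{1-\omega^n},
\end{equation}
which decreases from infinity to zero as the mass increases, and satisfies
\begin{equation}\label{dlog}
\frac{d\ln u}{d\ln\omega}=-k(1+w),\qquad \frac{d\ln w}{d\ln\omega}=n+\frac wa .
\end{equation}

\section{Thermodynamic quantities}
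\label{sec:thrm}

We place the wall of the cavity at the coordinate radius $r$, keep it at temperature $T$, and define
\begin{equation}
\rho=r^k,\qquad \tau=\frac{4\pi T}{k}.
\end{equation}
The redshift between the wall and infinity gives the local temperature $T_{\rm loc}=T_{\rm H}/\sqrt{1-u/\rho}$ \cite{Tolman}. As in Ref.~\cite{GK}, the entropy and the energy follow from $dS=dM/T_{\rm H}$ and $dE=T_{\rm loc}dS$, and both vanish at $M=0$. Writing $S=2\pi c\,s/k$ and $E=c\,e/2$, we have
\begin{equation}\label{se}
s=\int_0^u\frac{du'}{\omega(u')},\qquad
e=2\rho\Big(1-\sqrt{1-\frac u\rho}\Big),\qquad
\frac{de}{ds}=\tau_{\rm loc}=\frac{\omega}{\sqrt{1-u/\rho}} .
\end{equation}
The map $u\mapsto s$ is a bijection of $[0,\infty)$ and does not involve the cavity. We use either variable to label a state.

The MDR will enter through the positive function
\begin{equation}\label{K}
K=-\frac{d\omega^2}{du}=-2\,\frac{d^2u}{ds^2}.
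\end{equation}
The heat capacity $C=dE/dT_{\rm loc}$ is
\begin{equation}\label{C}
C=\frac{4\pi c}{k}\,\frac{\omega\,(\rho-u)}{K\,(R-\rho)},\qquad R(u)=u+\frac{\omega^2}{K}.
\end{equation}
Hence $e(s)$ is convex where $R>\rho$ and concave where $R<\rho$. Since
\begin{equation}
\frac{dR}{du}=-\frac{\omega^2}{K^2}\frac{dK}{du},
\end{equation}
the minima of $R$ are the maxima of $K$.

We distinguish three shapes of $K(u)$. In each of them the monotonic pieces are strictly monotonic, and $K_0$ denotes the limit at $u=0$.
\begin{itemize}
\item[] Type I: $K$ decreases everywhere.
\item[] Type II: $K$ increases to a maximum at $u_c$ and then decreases.
\item[] Type III: $K$ decreases from $K_0=\infty$ to a local minimum, increases to a local maximum at $u_c$, and then decreases.
\end{itemize}
If $K_0<\infty$, then $\omega_0<\infty$ and $R(0)=\omega_0^2/K_0$, which is infinite when $K_0=0$. If $K_0=\infty$, then $R(0)=0$. Indeed, a positive limit of $R$ would bound $d\ln\omega^2/du$ near $u=0$, and therefore bound $\omega$ and $K$.

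For the family \eqref{family}, Eq.~\eqref{dlog} gives
\begin{equation}\label{Kfam}
K=\frac{2\omega^2}{k\,u\,(1+w)},\qquad R=u\Big[1+\frac k2(1+w)\Big],\qquad
\frac{d\ln K}{d\ln\omega}=\frac{Q(w)}{1+w},
\end{equation}
where
\begin{equation}\label{Q}
Q(w)=k+2-(n-2k-2)\,w+\Big(k-\frac1a\Big)w^2 .
\end{equation}
So $K$ increases with the mass exactly where $Q<0$. At small mass $w\simeq an\,r_+^{-1/a}$, and $K\simeq 2r_+^{1/a-k}/(kan)$. There are three cases.

(i) For $ka<1$, we have $K_0=0$ and $Q$ has exactly one positive root. The MDR is of type II for every $n$.

(ii) For $ka=1$, we have $K_0=2/n$ and $Q$ is linear. The MDR is of type I for $n\le2k+2$ and of type II for $n>2k+2$.

(iii) For $ka>1$, we have $K_0=\infty$, and $Q$ has two distinct positive roots exactly when $n$ exceeds
\begin{equation}\label{nstar}
n_*=2k+2+2\sqrt{(k+2)(k-1/a)} .
\end{equation}
The MDR is of type I for $n\le n_*$ and of type III for $n>n_*$.

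In types II and III, the maximum $u_c$ corresponds to the smallest positive root of $Q$,
\begin{equation}\label{wc}
w_c=\frac{2(k+2)}{m+\sqrt{m^2-4(k+2)(k-1/a)}},\qquad m=n-2k-2 .
\end{equation}
The radius defined by $r_c^k=\rho_c=R(u_c)$, and the local temperature of the state $u_c$ in that cavity, are
\begin{align}
\frac{r_c}{\ell}&=\Big[1+\frac k2(1+w_c)\Big]^{1/k}\Big(\frac{an}{an+w_c}\Big)^{a}\Big(1+\frac{an}{w_c}\Big)^{1/n},\label{rc}\\
\frac{T_c}{T_1}&=\Big(1+\frac{an}{w_c}\Big)^{-1/n}\sqrt{1+\frac{2}{k(1+w_c)}}\ .\label{Tc}
\end{align}
Whether this point belongs to the equilibrium phase diagram is a global question, to which we now turn.

\section{Free energy and phase transition}
\label{sec:phase}

The off-shell free energy is $F_{\rm off}=E-TS=c\,\phi/2$, with
\begin{equation}
\phi(s)=e(s)-\tau s,\qquad 0\le u(s)\le\rho .
\end{equation}
An \emph{equilibrium state} is a global minimum of $\phi$. The end $s=0$ is hot flat space. The end $u=\rho$ is never a minimum, because $de/ds$ diverges there. An equilibrium black hole therefore has $\tau_{\rm loc}=\tau$.

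The equilibrium mass cannot decrease when $T$ or $r$ is raised. To see this, note that $\partial\phi/\partial u=(1-u/\rho)^{-1/2}-\tau/\omega$ decreases strictly with both $\tau$ and $\rho$. A heavier state that is at least as favorable as a lighter one thus becomes strictly more favorable. In particular, no MDR gives a reentrant transition.

\subsection{Criterion for global stability}

Put $\lambda=\tau^2/\rho$. The free energy can be written as
\begin{equation}
\phi(s)=2\rho-\tau Y(s),\qquad Y(s)=s+2\sqrt{\frac{\rho-u(s)}{\lambda}} .
\end{equation}
Consider a black hole $(s,u,\omega)$ with $\tau_{\rm loc}=\tau$. Then $\lambda=\omega^2/(\rho-u)$, and $y\equiv Y(s)=s+2\omega/\lambda$. For any $s'\ge0$, with $\Delta=s'-s$, define
\begin{equation}\label{h}
h(s')=u(s')+\frac\lambda4(y-s')^2-\rho=\frac{\Delta^2}{4}\big[\lambda-A(s,s')\big],
\end{equation}
where
\begin{equation}\label{A}
A(s,s')=\frac{4\,[\,u+\omega\Delta-u(s')\,]}{\Delta^2}=2\int_0^1(1-\theta)\,K(s+\theta\Delta)\,d\theta .
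\end{equation}
The second form is Taylor's formula with Eq.~\eqref{K}. It shows that $A$ is an average of $K$, with $A(s,s)=K(s)$.

If $s'\le y$ and $u(s')\le\rho$, then $h(s')$ has the sign of $y-Y(s')$, which is the sign of $\phi(s')-\phi(s)$. Suppose that $s$ is an equilibrium state. Every $s'$ with $u(s')\le\rho$ has $s'\le Y(s')\le y$, so $h(s')\ge0$. Every other $s'$ obviously has $h(s')>0$. Conversely, suppose that $h\ge0$ everywhere. Then $h(y)\ge0$ gives $u(y)\ge\rho$, so all states in the cavity have $s'\le y$, and hence $\phi(s')\ge\phi(s)$. We conclude that $s$ is an equilibrium state if and only if $h\ge0$, and that the zeros of $h$ are then all the equilibrium states.

The function $A(s,s')$ is continuous in $s'\ge0$ and is at most $4\omega/\Delta$ for $\Delta>0$. It therefore attains a maximum, which does not depend on the cavity. We have shown that \emph{a black hole at its own local temperature is an equilibrium state if and only if}
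\begin{equation}\label{criterion}
\rho\le R_{\rm eq}(u)\equiv u+\frac{\omega^2}{\Lambda(s)},\qquad \Lambda(s)=\max_{s'\ge0}A(s,s') .
\end{equation}
This has the same form as the local condition $\rho\le R(u)$, with $K$ replaced by its largest average. In particular $R_{\rm eq}\le R$, with equality at a global maximum of $K$.

We call an equilibrium black hole \emph{strict} if it is the only minimum of $\phi$ and has $R>\rho$. By Eq.~\eqref{h}, this holds exactly when $\rho<R_{\rm eq}(u)$. If $K_0<\infty$, the derivation of Eq.~\eqref{criterion} applies also to hot flat space at $\tau=\omega_0$, that is, at $T=T_1$.

As a check, the undeformed four-dimensional black hole has $\omega=1/u$ and $s=u^2/2$. Since $K$ is decreasing, $\Lambda=A(s,0)=8/u^3$. Equation~\eqref{criterion} becomes $r\le 9r_+/8$, which is York's result \cite{York}.

Two coexisting black holes satisfy $A(s_1,s_2)=A(s_2,s_1)=\lambda$. The difference and the sum of these equations give
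\begin{equation}\label{maxwell}
M_2-M_1=\frac{T_{{\rm H},1}+T_{{\rm H},2}}{2}\,(S_2-S_1),\qquad \lambda=\frac{2(\omega_1-\omega_2)}{s_2-s_1}.
\end{equation}
The first relation does not involve the cavity. Once it is solved, the coexistence line is given by $\rho=u_1+\omega_1^2/\lambda$ and $\tau^2=\lambda\rho$.

\subsection{Phase diagrams of the three types}

At fixed $\rho$, the equilibrium states are the points where $e(s)$ touches its convex envelope. By Eq.~\eqref{criterion}, the masses that never occur form the open set $\{u>0:R_{\rm eq}(u)<\rho\}$. We call its components \emph{gaps}. The two ends of a gap coexist at one temperature, so each gap is a jump of the mass at a first-order transition. We will use three facts.
\begin{itemize}
\item[(a)] The union of the gaps grows with $\rho$.
\item[(b)] Every mass with $R<\rho$ lies in a gap, since $R_{\rm eq}\le R$.
\item[(c)] Every gap contains a mass with $R<\rho$, since $e(s)$ lies above its chord there and so cannot be convex.
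\end{itemize}
The number of gaps is thus at most the number of components of $\{R<\rho\}$.

\emph{Type I.} Here $R$ is increasing. For $\rho>R(0)$, the set $\{R<\rho\}$ is an interval starting at zero. There is then exactly one gap, and it starts at zero. The only transition is the Hawking-Page transition from hot flat space to a large black hole. If $K_0=\infty$, this covers all radii.

If $K_0<\infty$, there is also the range $\rho\le R(0)=\omega_0^2/K_0$, in which $e(s)$ is strictly convex. Hot flat space is then the equilibrium state up to $T_1$, and above $T_1$ a black hole grows continuously from zero mass. For $\rho<R(0)$ this transition is of second order, since $C$ jumps from zero to the finite value given by Eq.~\eqref{C}. At $\rho=R(0)$ every black hole is strict, so it stays outside the gap when $\rho$ is slightly larger. The Hawking-Page jump therefore shrinks to zero as $\rho\downarrow R(0)$, and the two lines join at a \emph{tricritical point}.

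\emph{Type II.} Here $R$ has a single minimum $\rho_c=R(u_c)$. For $\rho\le\rho_c$ there is no gap, and for $\rho>\rho_c$ there is exactly one, which contains $u_c$. At $\rho=\rho_c$ all black holes other than $u_c$ are strict. The gap therefore shrinks to $u_c$ as $\rho\downarrow\rho_c$, and this is a \emph{critical point}.

It remains to decide whether the gap starts at zero. Define
\begin{equation}\label{rhoe}
\rho_e=r_e^k=R_{\rm eq}(0)=\min_{s>0}\frac{\omega_0^2\,s^2}{4\,[\,\omega_0s-u(s)\,]} .
\end{equation}
Since $K$ initially increases, $\Lambda(0)>K_0$, and the minimum is indeed attained at $s>0$. At $T=T_1$, hot flat space is thus the only equilibrium state for $\rho<\rho_e$, coexists with a black hole for $\rho=\rho_e$, and is not an equilibrium state for $\rho>\rho_e$. Strict convexity of $e(s)$ at $\rho_c$ then implies $\rho_c<\rho_e$. Also, hot flat space is never an equilibrium state above $T_1$, where $\phi'(0)<0$. There are consequently three regions.

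(i) For $r\le r_c$, a black hole appears continuously at $T_1$ and grows without a jump.

(ii) For $r_c<r<r_e$, a tiny black hole appears continuously at $T_1$. Hot flat space takes part in no coexistence, so the gap starts at a positive mass. The tiny black hole is the equilibrium state in a nonempty interval of temperatures, at the end of which it jumps to the large black hole.

(iii) For $r\ge r_e$, hot flat space coexists with a black hole at $\tau=\min_{s>0}e/s\le\omega_0$. The gap starts at zero and contains the whole tiny branch, which is therefore only metastable.

The second-order line $T=T_1$ ends on the first-order line at $r=r_e$, which is a \emph{critical endpoint}. The stationarity condition in Eq.~\eqref{rhoe}, and the value at the stationary point, are
\begin{equation}\label{endpoint}
2u-(\omega_0+\omega)s=0,\qquad \rho_e=\frac{u}{1-\omega^2/\omega_0^2}.
\end{equation}
The first equation has only one positive root. Its left side vanishes at $s=0$ together with its first derivative, and its second derivative $\tfrac12 s\,dK/ds$ is first positive and then negative.

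\emph{Type III.} Here $R$ rises from zero to a local maximum, falls to $\rho_c$ at $u_c$, and then rises again. There is always a gap starting at zero, and for $\rho\le\rho_c$ it is the only one. For $\rho>\rho_c$, the set $\{R<\rho\}$ has at most two components, one starting at zero and one containing $u_c$. There are two gaps exactly when some mass in $(0,u_c)$ is an equilibrium state, that is, when
\begin{equation}\label{rhot}
\rho_c<\rho\le\rho_t\equiv\sup_{0<u<u_c}R_{\rm eq}(u).
\end{equation}

To decide whether this range is empty, take $\rho=\rho_c$. Then $e(s)$ is first concave and afterwards strictly convex. The equilibrium black holes are those with $u\ge u_+$, where $u_+$ is the zero of the on-shell free energy $e-s\,de/ds$. This function is positive below $u_+$ and negative above it. At the state $u_c$ we have $\lambda=K$, so Eq.~\eqref{h} gives $h(0)=\Phi(u_c)$, where
\begin{equation}\label{Phi}
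\Phi=\omega s+\tfrac14Ks^2-u .
\end{equation}
Since $h(0)$ has the sign of $\phi(0)-\phi(s_c)$, we have $u_+<u_c$ if and only if $\Phi(u_c)>0$.

If $\Phi(u_c)\le0$, the interval $(0,u_c)$ lies in the gap at $\rho_c$, and by (a) for all larger $\rho$. There is then a single Hawking-Page transition at every radius.

If $\Phi(u_c)>0$, all black holes with $u>u_+$ other than $u_c$ are strict at $\rho_c$. Hence $\rho_t>\rho_c$, and a second gap opens at the critical point $u_c$. The supremum in Eq.~\eqref{rhot} is attained at some $u_t\in(0,u_c)$. Indeed, $R_{\rm eq}$ is upper semicontinuous, because $\Lambda$ is a supremum of continuous functions, while $R_{\rm eq}\le R\to0$ at $u=0$ and $R_{\rm eq}(u_c)\le\rho_c$.

For $\rho_c<\rho<\rho_t$, the state $u_t$ is strict and separates the two gaps. On heating, hot flat space first jumps to an intermediate black hole, which jumps to the large one at a higher temperature. At $\rho=\rho_t$ the two gaps share an end. Otherwise an interval of equilibrium states would lie between them, on which the convex envelope is strictly convex. An interior point with $R>\rho_t$ would then be strict, contradicting the definition of $\rho_t$. Thus $\rho_t$ is a \emph{triple point}, where hot flat space and two black holes coexist. For $\rho>\rho_t$, only the Hawking-Page transition remains.

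\subsection{Application to the rainbow functions}

For the family \eqref{family}, the types were found in section~\ref{sec:thrm}. What remains is the sign of $\Phi(u_c)$ for $ka>1$ and $n>n_*$.

Differentiating Eq.~\eqref{Phi} gives $d\Phi=\tfrac14s^2dK$. Moreover $\Phi\to0$ as $u\to0$, since $Ks^2=O(r_+^{k+1/a})$. For $n\le n_*$, it follows that $\Phi<0$ at all masses. For $n>n_*$, the function $\Phi$ first falls, then rises up to $u_c$, and then falls. Therefore $\Phi(u_c)>0$ if and only if $\Phi$ is positive at some mass. This lets us compare different exponents at fixed $w$, without following the critical point.

Put $\omega s/u=1-I$. Integrating $s$ by parts in the variable $1/\omega$, and rescaling that variable by its final value, we find
\begin{equation}\label{I}
I(n,w)=\int_0^1\xi^k\Big[1-\frac wa\,\frac{\xi^{-n}-1}{n}\Big]_+^{ka}d\xi ,
\end{equation}
where $[x]_+=\max(x,0)$. By Eq.~\eqref{Kfam}, the inequality $\Phi>0$ is equivalent to
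\begin{equation}\label{J}
J(n,w)\equiv\frac{2k(1+w)\,I}{(1-I)^2}<1 .
\end{equation}
For $\xi<1$, the quantity $(\xi^{-n}-1)/n$ increases strictly with $n$. Hence $I$ and $J$ decrease strictly with $n$ at fixed $w$. The set of exponents for which Eq.~\eqref{J} holds at some $w$ is thus open and contains, with any exponent, all larger ones.

This set is not empty. Setting $\xi=e^{-x}$ and using $[1-z]_+\le e^{-z}$ and $e^{nx}-1\ge n^2x^2/2$, we get $I\le\sqrt{\pi/(2kwn)}$. For $w=1$ and $n=2\pi(2k+1)^2/k$ this gives $I\le1/(4k+2)$, and so $J<4kI/(1-2I)\le1$. On the other hand, as $n\downarrow n_*$ the root $w_c$ tends to the double root of $Q$, where $\Phi<0$. The set is therefore a half-line $n>n_\dagger$, with
\begin{equation}\label{ndagger}
n_*<n_\dagger<\frac{2\pi(2k+1)^2}{k}.
\end{equation}
By continuity, $n_\dagger$ solves $J(n,w_c(n))=1$. It is the only solution above $n_*$: the left side is less than one for $n>n_\dagger$, and a solution below $n_\dagger$ would put all larger exponents in the set. For $n_*<n\le n_\dagger$, an intermediate black hole of positive heat capacity exists in a range of cavities, but it is never an equilibrium state.

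This completes the classification, which is collected in Table~\ref{tab}.

\begin{table}[t]
\caption{Equilibrium phase diagram in the $(r,T)$ plane for the rainbow functions \eqref{family}, with $k=D-3$. The second column specializes to the Amelino-Camelia MDR. Critical points are given by Eqs.~\eqref{wc}--\eqref{Tc}, critical endpoints by Eq.~\eqref{endpoint}, and triple points by Eq.~\eqref{rhot}.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lll}
Parameters & $a=1/2$ & Phase diagram\\
\hline
$ka<1$, any $n$ & $D=4$ & critical point and critical endpoint\\
$ka=1$, $n\le2k+2$ & $D=5$, $n\le6$ & tricritical point at $r^k=n\ell^k/2$, $T=T_1$\\
$ka=1$, $n>2k+2$ & $D=5$, $n>6$ & critical point and critical endpoint\\
$ka>1$, $n\le n_\dagger$ & $D\ge6$, $n\le n_\dagger$ & Hawking-Page line only\\
$ka>1$, $n>n_\dagger$ & $D\ge6$, $n>n_\dagger$ & critical point and triple point\\
\end{tabular}
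\end{ruledtabular}
\end{table}

For the model of Ref.~\cite{GK}, we have $w_c=3$, so that
\begin{equation}
r_c=\sqrt{3\eta G},\qquad T_c=\frac{3}{2\sqrt2}\,T_1 .
\end{equation}
With $x=r_+/\ell$ and $b=\sqrt{1+x^2}$, the entropy is $s=(xb+\sinh^{-1}x)/2$. Equation~\eqref{endpoint} becomes
\begin{equation}
\sinh^{-1}x=xb\,\frac{3-b}{1+b},\qquad r_e=\Big(x+\frac1x\Big)\sqrt{\eta G}.
\end{equation}
Its root is $x\simeq1.382$, which gives $r_e\simeq2.106\sqrt{\eta G}$. The values $r=10$, $\eta=G=1$ of Ref.~\cite{GK} lie in region (iii), where the tiny black hole is indeed metastable. In the same cavity it is an equilibrium phase for $\eta>22.6$.

For $a=1/2$ in seven dimensions, $n_*=10+4\sqrt3\simeq16.9$ and the integral \eqref{I} is elementary:
\begin{equation}
I=\frac{1}{(1-z)^2}\Big[\frac{1-\zeta}{5}-\frac{2(\zeta-z)}{n-5}+\frac{\zeta-z^2}{2n-5}\Big],
\qquad z=\frac{2w}{n+2w},\quad\zeta=z^{5/n}.
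\end{equation}
At $n=18$ we have $w_c=1$ and $J\simeq1.007$. At $n=19$ we have $w_c=(9-\sqrt{33})/4$ and $J\simeq0.985$. Thus, among integer exponents, the triple point exists exactly for $n\ge19$.

\section{Bound for subluminal rainbow functions}
\label{sec:bound}

Let $D=4$, so that $u=r_+$ and $\rho=r$. Consider any monotonic MDR whose phase velocity is subluminal, $g\le f$. No assumption is made on the shape of $K$. We will show that every equilibrium black hole satisfies
\begin{equation}\label{bound}
4\pi r\,T_{\rm H}\le\frac32+\sqrt{2(1-v)}\le\frac32+\sqrt2,\qquad v=8\pi GMT_{\rm H}=\frac gf .
\end{equation}

Choose the unit of length so that the given black hole has $\omega=1$, and hence $u=v\le1$. Monotonicity and $g\le f$ imply $1/\omega(u')\ge\max(1,u')$ for $u'\ge v$. Between the horizon radii $v$ and $1+d$, where $d>0$, the entropy $s$ therefore increases by at least
\begin{equation}\label{Delta}
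\Delta=1-v+d+\frac{d^2}{2}.
\end{equation}
It follows that $u(s+\Delta)\le1+d$, and Eq.~\eqref{A} gives
\begin{equation}\label{Alower}
\Lambda(s)\ge A(s,s+\Delta)\ge\frac{2d^2}{\Delta^2}.
\end{equation}
The criterion \eqref{criterion} now yields
\begin{equation}
r\le v+\frac12\Big(\frac{1-v}{d}+1+\frac d2\Big)^2 .
\end{equation}
The right side is smallest at $d=\sqrt{2(1-v)}$, taken as a limit if $v=1$, where it equals $3/2+d$. This proves Eq.~\eqref{bound}.

The bound is optimal for every $v\in[0,1)$. Take the Amelino-Camelia MDR with $\ell=1$, fix $u=v$, and let $n\to\infty$. The MDR reads $u'^2\omega^2+\omega^n=1$, so $\omega(u')\to\min(1,1/u')$ uniformly. For $u'<1$ it also gives $\omega^n\ge1-u'^2$, and Eqs.~\eqref{w} and \eqref{Kfam} then imply
\begin{equation}
K(u')\le\frac{4u'}{n(1-u'^2)} .
\end{equation}
Fix $u_1\in(v,1)$. For $u'\le u_1$, the average $A(s,s')$ tends to zero uniformly. For $u'\ge u_1$, the difference $s'-s$ is bounded away from zero, so $A$ converges uniformly on bounded intervals. Its limit is zero for $u'\le1$, and equals $2d^2/\Delta^2$ for $u'=1+d$, with $\Delta$ as in Eq.~\eqref{Delta}. Large $s'$ do not contribute to the maximum, since $A\le4/(s'-s)$. Thus $\Lambda$ tends to the maximum over $d$ of the right side of Eq.~\eqref{Alower}, and
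\begin{equation}
R_{\rm eq}(v)\to\frac32+\sqrt{2(1-v)} .
\end{equation}
Since $\omega(v)\to1$, these black holes approach equality in Eq.~\eqref{bound}.

Both arguments apply also to $s=0$. Every subluminal MDR of type II therefore has $r_e\le(3/2+\sqrt2)/\omega_0$, and the Amelino-Camelia models approach this value as $n\to\infty$.

\section{Discussion}
\label{sec:discussion}

We have reduced the global stability of the rainbow Schwarzschild black hole to the inequality \eqref{criterion}, and used it to find all phase diagrams of the family \eqref{family}. In the four-dimensional Amelino-Camelia model, the tunneling of the tiny black hole found in Ref.~\cite{GK} occurs at all its temperatures if and only if $r\ge r_e$. The second critical temperature of that work is a zero of the free energy on the unstable branch, and it is not a line of the equilibrium diagram. The single Hawking-Page transition found in Ref.~\cite{Mandal} for $n=2$ holds at all radii when $D\ge6$, but only for $r>\ell$ when $D=5$. Equation~\eqref{bound} extends the large-cavity conclusion to all subluminal MDRs in four dimensions: no black hole with $T_{\rm H}>(3+2\sqrt2)/(8\pi r)$ can be globally stable.

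The criterion has a simple interpretation. With $t=2/\lambda$ and $y=\max Y$, the inequality $h\ge0$ reads
\begin{equation}
\rho=\min_{s\ge0}\Big[u(s)+\frac{(y-s)^2}{2t}\Big].
\end{equation}
This is the Hopf-Lax formula \cite{Evans} for the inviscid Burgers equation, with the Hawking temperature as a function of entropy playing the role of the initial velocity. A critical point is the birth of a shock, and a triple point is a merger of two shocks. The description of phase diagrams by shocks is due to De Nittis and Moro \cite{DM,Moro}, in the context of fluids. For the cavity, it follows from the quadratic relation $u=e-e^2/4\rho$ between mass and energy.

Our results are exact within the model of Ref.~\cite{GK}, and they share its assumptions. The probe momentum is set to $1/r_+$, the entropy is defined by the first law, the radiation is neglected, and the phases are the minima of the off-shell free energy. The entropies in the new phases are of order $\ell^{D-2}/G$. The transitions are therefore sharp when $\ell$ is large compared with the Planck length, and one expects fluctuations to round them when $\eta$ is of order one. Prescriptions that leave a remnant \cite{Ali,FY} give a temperature that is not monotonic in the mass, and are not covered by our classification. It would be interesting to extend the criterion to those models and to charged black holes.

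\end{document}
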